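\documentclass{article}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{Disc}
\DeclareMathOperator{\rd}{rd}

\title{A short verification of a polynomial with Galois group $\SL_2(\F_{16})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a new proof that Bosman's polynomial of degree 17 has Galois group $\SL_2(\F_{16})$, using neither resolvents nor a Galois group algorithm. The inertia groups can be found by hand, and they show that the splitting field has root discriminant less than 43. The Odlyzko--Serre bound then excludes $A_{17}$, and Minkowski's theorem excludes the other overgroups. The first of these two steps quotes the recently announced Riemann hypothesis for Dedekind zeta functions (see \cite{ERH}).
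\end{abstract}

\section{Introduction}
Factorisations modulo primes easily show that a Galois group is large; showing that it is small is much harder. A good example is the following result of Bosman \cite{Bo}, who found the polynomial by a numerical calculation with a modular form of level 137.

\begin{proposition}\label{main}
The roots of
\begin{align*}
P(x)={}&x^{17}-5x^{16}+12x^{15}-28x^{14}+72x^{13}-132x^{12}+116x^{11}\\
&-74x^9+90x^8-28x^7-12x^6+24x^5-12x^4-4x^3-3x-1
\end{align*}
can be identified with $\P^1(\F_{16})$ in such a way that the Galois group of $P$ over $\Q$ becomes $\SL_2(\F_{16})$, acting by fractional linear transformations.
\end{proposition}

\noindent
In \cite{Bo} the group is bounded from above by two machine calculations. A resolvent of degree 2380 is constructed and factored to exclude $A_{17}$, and the algorithm of Geissler and Kl\"uners \cite{GeKl} is run to exclude the extensions of $\SL_2(\F_{16})$ by field automorphisms. Later verifications of similar polynomials also rest on resolvents or on Galois group algorithms, see \cite{Bo2,Ma}. Bosman asks in \cite{Bo} for a method that avoids heavy calculations.

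The proof below replaces both calculations by ramification theory. All it needs to know about $P$ is its discriminant, a few values of $P$ and $P'$, and two congruences that are checked by multiplying out. The published version of \cite{Bo} records that the splitting field has a small root discriminant, in answer to a question of Jones and Roberts (cf.\ \cite{JoRo}). Our point is that this root discriminant can be found \emph{before} the Galois group is known, and that it is too small for a field of degree $17!/2$.

In section \ref{secinertia} we compute the inertia groups, and in section \ref{secverify} we deduce proposition \ref{main}. Besides standard algebraic number theory and Weil's explicit formula, we quote two general results. One is the list of transitive groups of degree 17, which \cite{Bo} uses as well. The other is the Riemann hypothesis for Dedekind zeta functions. It is deep and very recent, so in section \ref{secrh} we say exactly what depends on it.

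\section{Computation of the inertia groups}\label{secinertia}
Let $L$ be the splitting field of $P$ and view $G=\Gal(L/\Q)$ as a permutation group on the roots. The root discriminant of a number field $M$ is $\rd(M)=|\disc(M)|^{1/[M:\Q]}$. Inertia groups are always taken at finite primes; for their basic properties see \cite{SeLF}. This section is devoted to the following proposition.

\begin{proposition}\label{local}
The group $G$ is transitive and its order is divisible by $4080$. Every nontrivial element of an inertia group in $G$ is an involution that fixes exactly one root. Moreover,
$$\rd(L)=2^{15/8}\cdot137^{1/2}=42.93\ldots.$$
\end{proposition}

\subsection{The prime 2}
Embed $L$ in $\overline{\Q}_2$. Let $v$ be the valuation with $v(2)=1$ and let $\m$ be its maximal ideal. The valuation of a polynomial is the least valuation of a coefficient. Multiplying out gives
\begin{equation}\label{mod32}
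P\equiv(x+3)E\pmod{32},\qquad E=U^2+4AU+8B,
\end{equation}
where
$$
U=x^8+1,\qquad A=-2x^7+x^6-2x^5-x^3-3,\qquad B=-x^6+x^5-x^4+2x^3-x^2-x.
$$
Of $A$ and $B$ we will only use that
\begin{equation}\label{AB}
A\equiv x^6+x^3+1,\qquad B\equiv1+(x-1)^4(x^2+x+1)\pmod 2.
\end{equation}

Since $P\equiv(x-1)^{17}\pmod 2$ and $P(1)=16$, there is a root $\alpha=1+y$ with $0<v(y)<1$. Then $v(\alpha+3)<1$, so $v(E(\alpha))>4$. Let $u,a,b$ be the values of $U,A,B$ at $\alpha$. We have $a\equiv b\equiv1\pmod\m$ and
\begin{equation}\label{relations}
u^2+4au+8b\equiv0\pmod{16},\qquad y^8\equiv u+2\alpha^4\pmod4,
\end{equation}
the latter by the binomial theorem. The first congruence forces $v(u)=3/2$. The second then gives $y^8/2\equiv1\pmod\m$, so $v(y)=1/8$. We claim that, as polynomials in $w$,
\begin{equation}\label{residual}
\frac{P(\alpha+y^2w)}{16y}\equiv w^{16}+w^2+w\pmod\m.
\end{equation}

To see this, put $z=y^2w$, so that $v(z)=1/4$. The binomial theorem and (\ref{AB}) give
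\begin{align*}
U(\alpha+z)-u&=z^8+2z^4+(\text{terms of valuation}>2),\\
A(\alpha+z)-a&=\alpha^2z+(\text{terms of valuation}>1/2),\\
B(\alpha+z)-b&=z^4+y^4(z^2+z)+(\text{terms of valuation}>1).
\end{align*}
Up to terms of valuation greater than 4, the three summands of $E$ therefore change by
$$z^{16}+4z^8,\qquad 4z^8+8z^4+4\alpha^2uz,\qquad 8z^4+8y^4(z^2+z)$$
when we pass from $\alpha$ to $\alpha+z$. Adding these and writing $t=\alpha^2u+2y^4$, we obtain
\begin{equation}\label{Eexp}
\frac{E(\alpha+z)}{16}\equiv\Big(\frac{y^8}{2}\Big)^4w^{16}+\frac{y^8}{2}\,w^2+\frac{ty^2}{4}\,w\pmod\m.
\end{equation}
By (\ref{relations}),
$$t^2\equiv\alpha^4u^2+4y^8\equiv4u(1-\alpha^4a)+8\alpha^4(1-b)\pmod{16}.$$
The first term on the right has valuation greater than $7/2=v(8y^4)$, so (\ref{AB}) shows that $t^2/(8y^4)\equiv1\pmod\m$. Hence $(ty^2/4)^2\equiv y^8/2\equiv1$, and all three coefficients in (\ref{Eexp}) reduce to 1. As $(\alpha+z+3)/y\equiv1\pmod\m$, the claim follows from (\ref{mod32}).

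\medskip\noindent
Everything we need at 2 can be read off from (\ref{residual}). Let $V\subset\overline{\F}_2$ be the additive group of the 16 zeros of $w^{16}+w^2+w$. By (\ref{residual}) and Hensel's lemma, the map
$$\lambda(\beta)=(\beta-\alpha)/y^2\bmod\m$$
is a bijection from the set of roots $\beta$ of $P$ with $v(\beta-\alpha)\geq1/4$ onto $V$. These 16 roots satisfy $v(\beta-1)=1/8$. Because $P(1)=16$, the remaining root satisfies $v(\beta-1)=2$, so the decomposition group $D$ fixes it and permutes the other 16. In particular $\sigma y/y\equiv1\pmod\m$ for $\sigma\in D$, and therefore
$$\lambda(\sigma\beta)=\overline\sigma(\lambda(\beta))+\lambda(\sigma\alpha),$$
where $\overline\sigma$ is the induced automorphism of the residue field.

The Frobenius map $\phi(w)=w^2$ satisfies $\phi^4+\phi+1=0$ on $V$. So $V$ is a line over the field $\F_2[\phi]\cong\F_{16}$, and $\phi$ has order 15 on it. The inertia group $I$ acts on $V$ by translations. These translations form a $\phi$-stable subgroup of $V$ because $I$ is normal in $D$, and this subgroup is nonzero because $v(y)\notin\Z$. Hence $I$ is the full group of 16 translations, and its nontrivial elements are involutions fixing exactly one root of $P$.

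It also follows that $16\cdot15$ divides $\#D$ and that $D$ has orbits of lengths 1 and 16. Now $P$ has no rational root, since $P(0)=-1$, $P(1)=16$ and $P(-1)=-216$. Thus $G$ is transitive and $17\cdot16\cdot15=4080$ divides $\#G$.

Finally, let $\pi$ be a uniformiser of the completion $L_v$, so that $v(\pi)=1/16$ and $y=\pi^2\varepsilon$ for a unit $\varepsilon$. An element $\sigma$ of the ramification group $I_2$ fixes $\pi$ and $\varepsilon$ modulo $\pi^3$. It then fixes $\pi^2$ modulo $\pi^6$ and $y$ modulo $\pi^5$. This means $\lambda(\sigma\alpha)=0$, so $\sigma=1$. Thus $I_0=I_1=I$ and $I_2=1$, and the different of $L_v/\Q_2$ is $(\pi^{15+15})$. The prime 2 contributes $2^{30/16}$ to $\rd(L)$.

\subsection{The odd primes}
The longest calculation in our proof is that of the resultant of $P$ and $P'$, which gives
\begin{equation}\label{discP}
\disc(P)=2^{64}\cdot3^2\cdot11^2\cdot67^2\cdot137^8.
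\end{equation}
For $(p,c)=(3,-1)$, $(11,4)$ and $(67,-16)$, Horner's rule shows that $p^2\mid P(c)$ and $p\mid P'(c)$. By Dedekind's criterion $p$ then divides the index of $\Z[\alpha]$ in the ring of integers of $\Q(\alpha)$. This accounts for the whole factor $p^2$ in (\ref{discP}). So these three primes are unramified in $\Q(\alpha)$, and hence in $L$.

Modulo 137 we have the factorisation
$$P\equiv(x+14)(x^2+6x-36)^2(x^2-49x-40)^2(x^2-31x-25)^2(x^2-4x-27)^2,$$
which also appears in \cite{Bo}. The four quadratics are irreducible, their discriminants $43$, $95$, $102$, $124$ being non-squares. So the reduction has one simple root and eight double roots. An inertia group at 137 preserves the reduction of each root, so its orbits have length at most 2 and it is killed by 2. It is therefore tame, hence cyclic, hence of order at most 2.

The corresponding valuation, normalised by $v_{137}(137)=1$, thus takes values in $\frac12\Z$ on $L^*$. For the 16 roots $\beta$ that reduce to double roots, the numbers $v_{137}(P'(\beta))$ are positive, and by (\ref{discP}) their sum is 8. So each of them equals $1/2$, and none of these roots is fixed by inertia. The inertia group is therefore generated by an involution fixing exactly one root, and 137 contributes $137^{1/2}$ to $\rd(L)$. This proves proposition \ref{local}.

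\section{Verification of the Galois group}\label{secverify}
We now state the two results mentioned in the introduction. The first is part of the classical list of primitive groups of small degree, see \cite{Si}.

\begin{theorem}\label{sims}
A transitive subgroup of $S_{17}$ either has order dividing $17\cdot16$, or contains $A_{17}$, or is conjugate to a subgroup of $\SL_2(\F_{16})\rtimes\Aut(\F_{16})$ acting on $\P^1(\F_{16})$.
\end{theorem}

\noindent
The second is the extended Riemann hypothesis, for which we refer to \cite{ERH}.

\begin{theorem}\label{erh}
For every number field $M$, the zeros of the Dedekind zeta function $\zeta_M(s)$ in the strip $0<\operatorname{Re}s<1$ lie on the line $\operatorname{Re}s=1/2$.
\end{theorem}

\noindent
By proposition \ref{local}, theorem \ref{sims} applies to $G$ and its first case does not occur.

\subsection{Exclusion of the alternating group}\label{secalt}
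We have $17!/2>10^{14}$ and $\rd(L)<43$. So the following instance of the Odlyzko--Serre bound shows that $G$ does not contain $A_{17}$. We include the standard derivation (see \cite{Od,Po,Se}) so that the constants can be checked.

\begin{proposition}\label{bound}
A number field $M$ of degree $n\geq10^{14}$ has $\rd(M)>43$.
\end{proposition}

\begin{proof}
Let $F:\R\to\R$ be even, twice continuously differentiable and of compact support, with $F(0)=1$. Weil's explicit formula \cite[\S2]{Od} reads
\begin{align*}
\log|\disc(M)|={}&n(\gamma+\log8\pi)-n\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx-4\int_0^\infty F(x)\cosh(x/2)\,dx\\
&+r_1\int_0^\infty\frac{F(x)\,dx}{2\cosh(x/2)}
+2\sum_{\p}\sum_{k\geq1}\frac{\log N\p}{(N\p)^{k/2}}F(k\log N\p)\\
&+\sum_\rho\int_\R F(x)e^{(\rho-1/2)x}\,dx.
\end{align*}
Here $\gamma$ is Euler's constant, $r_1$ is the number of real places, $\p$ runs over the primes of $M$, and $\rho$ runs over the zeros of $\zeta_M$ in the critical strip.

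Take $F=g*g$, where $g(x)=\frac15\cos(\pi x/50)$ for $|x|\leq25$ and $g(x)=0$ elsewhere. Then $F(0)=\|g\|_2^2=1$, we have $0\leq F\leq1$, and $F$ vanishes outside $[-50,50]$. The Fourier transform of $F$ is the square of a real function, so by theorem \ref{erh} the sum over $\rho$ is nonnegative. The terms on the second line are nonnegative too. Furthermore
$$1-F(x)=\tfrac12\|g(\cdot+x)-g\|_2^2\leq\tfrac12x^2\|g'\|_2^2=\frac{\pi^2x^2}{5000}$$
and
$$\int_0^\infty\frac{x^2\,dx}{2\sinh(x/2)}=\sum_{k\geq0}\frac{2}{(k+1/2)^3}=14\zeta(3).$$
Dividing the explicit formula by $n$, we find
$$\log\rd(M)\geq\gamma+\log8\pi-\frac{14\pi^2\zeta(3)}{5000}-\frac{4e^{25}}{n}>3.801-0.034-0.003=3.764,$$
whereas $\log43<3.762$.
\end{proof}

\subsection{Exclusion of the field automorphisms}\label{secaut}
By theorem \ref{sims} we may now identify the roots of $P$ with $\P^1(\F_{16})$ so that $G\subset\SL_2(\F_{16})\rtimes\Aut(\F_{16})$. By Minkowski's theorem $\Q$ has no nontrivial unramified extension, so $G$ is generated by its inertia groups. By proposition \ref{local} it is thus generated by involutions with exactly one fixed point.

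Such an involution $\tau$ lies in $\SL_2(\F_{16})$. Indeed, after conjugation we may assume that its fixed point is $\infty$. If $\tau$ is not fractional linear, then it involves the automorphism of $\F_{16}$ of order 2, so $\tau(x)=cx^4+d$. From $\tau^2(0)=0$ we get $cd^4=d$. Choose $\mu\in\F_{16}$ with $\mu^4=\mu+1$. Then $\tau(\mu d)=(\mu^4+1)d=\mu d$, so $\tau$ has a second fixed point, a contradiction.

Hence $G\subset\SL_2(\F_{16})$. The latter group has order 4080, which divides $\#G$, so the two are equal. This proves proposition \ref{main}.

\section{What depends on the Riemann hypothesis?}\label{secrh}
Theorem \ref{erh} is quoted as announced in a preprint of December 2026, and we have not checked its proof. The earlier case of totally real and CM fields, see \cite{Liu}, does not cover $L$. The theorem is of course far deeper than proposition \ref{main}. What it achieves here is that nothing specific to $P$ requires a large calculation.

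It is used once, for the field $L$, to show in section \ref{secalt} that $G$ does not contain $A_{17}$. A reader who prefers not to rely on it can replace that one step by the first of Bosman's two calculations, as follows. Suppose that $G\supset A_{17}$. If two different sets $S,S'$ of four roots had the same sum, then a 3-cycle moving one element of $S\setminus S'$ and two roots outside $S\cup S'$ would change one sum and not the other. So the 2380 sums of four roots would be distinct and conjugate, and the polynomial having them as its roots would be irreducible. The calculation in \cite{Bo} shows that it is reducible.

In that variant sections \ref{secinertia} and \ref{secaut} still make the algorithm of Geissler and Kl\"uners unnecessary. We do not know a proof that avoids both theorem \ref{erh} and a substantial machine calculation.

\section{Acknowledgements}
The polynomial, proposition \ref{main} and the description of the ramification of $L$ are due to Bosman, who determined the local groups by computer once the global group was known. The substitution in (\ref{residual}) adapts the method of ramification polygons and residual polynomials, see \cite{GrPa}. Generating a Galois group by its inertia groups is a classical device, used for instance in \cite{Os}. Proposition \ref{bound} and its test function come from the work of Odlyzko, Serre and Poitou. The study of Galois fields with root discriminant below $8\pi e^\gamma$ was proposed by Jones and Roberts \cite{JoRo}.

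\end{document}
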